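\documentclass[10pt,reqno]{amsproc}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\fib}{fib}

\newcommand{\Strat}{\underline{\mathrm{Strat}}}
\newcommand{\gray}{\circledast}
\newcommand{\laxgray}{\otimes}
\newcommand{\pretens}{\boxtimes}
\newcommand{\anytens}{\odot}
\newcommand{\face}{\delta}
\newcommand{\degen}{\sigma}
\newcommand{\dual}{^{\circ}}

\title[The Complicial Model Structure]
      {A Short Construction of the\\ Complicial Model Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

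\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Verity's theorem that the
  weak complicial sets are the fibrant objects of a Quillen model
  structure on stratified simplicial sets. The proof covers all of
  his $J$-complicial model structures and his monoidality theorems
  for the Gray and lax Gray tensor products. Its combinatorial part
  is one induction, based on a vertex insertion which Moss used for
  ordinary simplicial sets. That induction treats horn and thinness
  extensions, both tensor products and an arbitrary second factor at
  the same time. The only existence theorem that we import is the
  small object argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and History}

Weak complicial sets began as a suggestion in Street's work on
orientals~\cite{Street}. Roberts had proposed to recognise the nerves
of strict $\omega$-categories by the existence of unique thin fillers
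for certain horns, and Street remarked that dropping uniqueness might
yield a definition of weak $\omega$-category. The homotopy theory of
these structures was founded by Verity~\cite{Verity}. His main theorem
attaches a cofibrantly generated, cartesian model structure on
stratified sets to each suitable set $J$ of inclusions. Its
cofibrations are the inclusions and its fibrant objects are those with
the extension property for $J$. For the smallest choice of $J$ these
are the weak complicial sets, and in that case he also shows that the
model structure is compatible with the lax Gray tensor product.

The hard part of this theorem concerns the corner (pushout) product of
an elementary anodyne extension with an inclusion. Verity reduces to
four families of such products, filters a product of simplices by the
depth of its shuffles, and attaches those shuffles along generalised
horns~\cite[\S\S2.3, 5.2]{Verity}. One family is treated in detail and
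the other three require a variant of the argument. Right outer horns
are then reached through a theory of joins and of equivalences
\cite[\S\S3--4]{Verity}. Finally, the passage to a model structure
calls upon homotopy coherent nerves, accessible categories and Smith's
theorem.

That last step can now be handled by the general machinery of
Cisinski~\cite{Cisinski} and Olschok~\cite{Olschok}, but to identify
the fibrant objects one must still supply the corner product lemma.
Thus the constructions of Ozornova and Rovelli~\cite{OR} and of
Henry~\cite{Henry} build on Verity's combinatorics, as does the study
of the lax tensor in~\cite{ORV}. Henry records that an attempt to
simplify the lemma, in the first version of his paper, contained an
error. A textbook account of the cartesian case is given by Riehl and
Verity~\cite[appendix~D]{RV}.

The closest precursor of our argument lies outside the complicial
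literature. Moss~\cite[\S2]{Moss} proves the corner product lemma for
ordinary horns $\Lambda^k[n]\subseteq\Delta[n]$ by pairing off the
missing simplices of $\Delta[n]\times\Delta[m]$, the partner of a
simplex being obtained by inserting one vertex over $k$. Our operator
$T$, and the order in which we apply it, are adapted from his. What we
add is that this insertion controls thinness as well. The simplex $Tz$
is always complicial at the new vertex, and if $z$ is thin then so are
the two faces of $Tz$ which flank it. These are exactly the hypotheses
needed to attach a complicial horn and a thinness extension. So there
is no need to reduce to generating inclusions, to separate the four
families or the two tensors, or to introduce generalised horns.

Section~\ref{wcs.sec} fixes definitions, and section~\ref{gray.sec}
proves the corner product lemma (theorem~\ref{corner.thm}).
Section~\ref{model.sec} deduces Verity's theorem for every $J$
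satisfying his hypotheses, with his weak equivalences
(theorem~\ref{model.thm}). The methods of that deduction are
classical. A single $2$-dimensional horn does the work of the homotopy
coherent nerve, and a cardinality argument in the manner of
Bousfield~\cite{Bousfield} does the work of Smith's theorem. We finish
with the lax tensor (theorem~\ref{lax.thm}), where right outer
extensions are disposed of by noticing that they are homotopy
equivalences. Joins and equivalences inside complicial sets are
therefore never needed. We do not revisit those topics, or Verity's
application of his theorem to quasi-categories. No lemma
of~\cite{Verity} is assumed, and the general facts we use are listed
in the appendix.

\section{Stratified Sets and Weak Complicial Sets}\label{wcs.sec}

The definitions in this section are those of~\cite[\S2]{Verity}.

\subsection{Stratified Simplicial Sets}

\begin{notation}[simplices]
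  Simplicial operators act on the right, and $\face_j$ and $\degen_j$
  are the elementary face and degeneracy operators. A simplex is {\em
  degenerate at $j$\/} if it has the form $x\degen_j$. For an
  $r$-simplex $x$ and $p\in[r]$ we write $x_{\leq p}$ and $x_{\geq p}$
  for its faces on the vertices $0,\dots,p$ and $p,\dots,r$. We
  regard an $r$-simplex $\alpha$ of $\Delta[n]$ as the list of its
  values $\alpha(0)\leq\dots\leq\alpha(r)$.
\end{notation}

\begin{defn}[stratified sets]
  A {\em stratified set\/} is a simplicial set in which some simplices
  of positive dimension, including all the degenerate ones, are
  declared {\em thin}. The maps of the category $\Strat$ are the
  simplicial maps which preserve thinness, and the injective ones are
  called {\em inclusions}. A stratified subset $U\subseteq V$ is {\em
  regular\/} if each of its simplices which is thin in $V$ is thin in
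  $U$. A simplicial set is stratified by its degenerate simplices
  unless we say otherwise, and $\Delta[n]_t$ is $\Delta[n]$ with its
  top simplex made thin.
\end{defn}

\begin{obs}[colimits and inclusions]\label{colim.obs}
  Limits and colimits in $\Strat$ are formed on underlying simplicial
  sets. The thin simplices of a colimit are the images of thin
  simplices. In particular, the union of two stratified subsets is
  their pushout over their intersection. By first attaching simplices
  and then making them thin, we see that the class of inclusions is
  $\cell(I)$, where
  \[
    I=\{\partial\Delta[n]\subseteq\Delta[n]\mid n\geq0\}\cup
      \{\Delta[n]\subseteq\Delta[n]_t\mid n\geq1\}.
  \]
  The maps in $\fib(I)$ are called {\em trivial fibrations}.
\end{obs}

\subsection{Weak Complicial Sets}

\begin{defn}[anodyne extensions]
  For $n\geq1$ and $k\in[n]$, the stratified set $\Delta^k[n]$ is
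  obtained from $\Delta[n]$ by making thin each simplex whose image
  contains $\{k-1,k,k+1\}\cap[n]$. Its regular subset $\Lambda^k[n]$
  consists of the simplices which omit some value other than $k$. For
  $n\geq2$ we obtain $\Delta^k[n]'$ from $\Delta^k[n]$ by making the
  faces $\face_{k\pm1}$ thin, and $\Delta^k[n]''$ by making $\face_k$
  thin as well. Here and below, a face whose index is out of range is
  ignored. Every $(n-1)$-simplex of $\Delta^k[n]''$ is thin.

  The set $J_c$ of {\em elementary anodyne extensions\/} consists of
  the {\em horn extensions\/} $\Lambda^k[n]\subseteq\Delta^k[n]$ and
  the {\em thinness extensions\/} $\Delta^k[n]'\subseteq\Delta^k[n]''$.
  The maps in $\cell(J_c)$ are {\em anodyne extensions}, those in
  $\fib(J_c)$ are {\em complicial fibrations}, and the $J_c$-fibrant
  objects are {\em weak complicial sets}.
\end{defn}

\begin{obs}[filling and marking]\label{moves.obs}
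  Call an $n$-simplex $w$ of $P$ {\em $k$-complicial\/} if it
  determines a stratified map $\Delta^k[n]\to P$. Such a simplex
  offers two ways to enlarge a stratified subset $S\subseteq P$.
  \begin{itemize}
  \item {\bf Filling.} Suppose that $w$ restricts to a stratified map
    $\Lambda^k[n]\to S$, and that $w$ and $w\face_k$ are
    non-degenerate and lie outside $S$. Adjoin them and their
    degeneracies to $S$, making $w$ thin. By the Eilenberg--Zilber
    lemma this is a pushout of a horn extension.
  \item {\bf Marking.} Suppose that $w$ is $k$-complicial in $S$, that
    $w\face_{k\pm1}$ are thin in $S$ and that $w\face_k$ is thin in
    $P$ (so $n\geq2$). Make $w\face_k$ thin in $S$. This is a pushout
    of a thinness extension.
  \end{itemize}
\end{obs}

\begin{obs}[alternating duals]\label{dual.obs}
  Reversing the order of the vertices of every simplex defines an
  involution $X\mapsto X\dual$ of $\Strat$. Up to isomorphism it
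  permutes $J_c$, exchanging the indices $k$ and $n-k$. It therefore
  preserves anodyne extensions and weak complicial sets.
\end{obs}

\section{Gray Tensor Products}\label{gray.sec}

\subsection{Two Tensor Products}

\begin{defn}[Gray and lax Gray tensors, {\cite[\S5.1]{Verity}}]
  Let $X$ and $Y$ be stratified sets. An $r$-simplex $(x,y)$ of the
  product of their underlying simplicial sets is {\em cleaved at\/}
  $p\in[r]$ if $x_{\leq p}$ is thin in $X$ or $y_{\geq p}$ is thin in
  $Y$. We stratify that product in two ways:
  \begin{itemize}
  \item in $X\gray Y$ an $r$-simplex is thin if it is cleaved at $0$
    and at $r$;
  \item in $X\laxgray Y$ it is thin if it is cleaved at every
    $p\in[r]$.
  \end{itemize}
  Since vertices are never thin, $X\gray Y$ is the cartesian product
  in $\Strat$. We have $X\laxgray Y\subseteq X\gray Y$ and
  $(X\laxgray Y)\dual\cong Y\dual\laxgray X\dual$.
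\end{defn}

\begin{obs}\label{cleave.obs}
  If $x$ is degenerate at $j$ then $(x,y)$ is cleaved at each $p>j$.
  If $y$ is degenerate at $j$ then $(x,y)$ is cleaved at each
  $p\leq j$. In particular, degenerate simplices are indeed thin in
  both tensors.
\end{obs}

\begin{notation}[corner tensors]
  Let $\anytens$ be either tensor. The {\em corner tensor\/}
  $e\anytens_c i$ of inclusions $e\colon U\subseteq V$ and
  $i\colon X\subseteq Y$ is the inclusion
  \[
    (U\anytens Y)\cup(V\anytens X)\subseteq V\anytens Y.
  \]
  By observation~\ref{colim.obs}, its domain is the pushout of
  $U\anytens Y$ and $V\anytens X$ over $U\anytens X$.
\end{notation}

\subsection{Gray Tensors and Anodyne Extensions}

Fix a stratified set $Y$ and an elementary anodyne extension
$e\colon U\subseteq V$ whose indices satisfy $0\leq k<n$. Thus $V$ is
either $\Delta^k[n]$ or $\Delta^k[n]''$.

\begin{defn}[inserting a vertex]\label{T.defn}
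  Call a simplex $\alpha$ of $V$, or a simplex $z=(\alpha,y)$ of
  $V\anytens Y$, {\em full\/} if $\im(\alpha)\supseteq[n]\setminus\{k\}$.
  A simplex of $V$ which is not full lies in $U$, and each of its
  faces is thin in $U$ just when it is thin in $V$.

  The {\em index\/} of a full $r$-simplex $z=(\alpha,y)$ is the least
  $l$ with $\alpha(l)=k+1$. By fullness,
  \begin{equation}\label{index.eq}
    \text{either}\quad l>0\ \text{ and }\ \alpha(l-1)\in\{k-1,k\},
    \qquad\text{or}\quad l=k=0.
  \end{equation}
  Define an $(r+1)$-simplex
  \[
    Tz=(\alpha^+,\,y\degen_l),\qquad
    \alpha^+=\bigl(\alpha(0),\dots,\alpha(l-1),\,k,\,
                   \alpha(l),\dots,\alpha(r)\bigr),
  \]
  so that $(Tz)\face_l=z$. For full simplices $w$ and $z$, write
  $w\prec z$ if $w$ has smaller dimension than $z$, or has the same
  dimension and a larger index.
\end{defn}

\begin{lemma}[insertion lemma]\label{T.lem}
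  Let $z=(\alpha,y)$ be a full $r$-simplex of index $l$.
  \begin{enumerate}[label=(\alph*)]
  \item\label{T.a} If $z$ is degenerate, or is of the form $Tw$, then
    $Tz$ is degenerate.
  \item\label{T.b} If $\gamma$ is a face operator other than $\id$ and
    $\face_l$, and $(Tz)\gamma$ is full, then $(Tz)\gamma$ is $w$ or
    $Tw$ for some $w\prec z$.
  \item\label{T.c} $Tz$ is $l$-complicial in $\Delta^k[n]\laxgray Y$.
  \item\label{T.d} If $z$ is cleaved at $p$, with respect to $V$ and
    $Y$, then so are $(Tz)\face_{l\pm1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{T.a} If $z$ is degenerate at $j$ then $j\neq l-1$, and $Tz$ is
  degenerate at $j$ when $j<l-1$ and at $j+1$ when $j\geq l$. If
  $z=Tw$ then $Tz$ is degenerate at the index of $w$.

  \ref{T.b} A full face of dimension less than $r$ precedes $z$. So
  does $(Tz)\face_{l+1}$ if it is full, because its index is then
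  $l+1$. Any remaining face omits a vertex other than $l$ and $l+1$.
  If it is full then it equals $Tw$, where $w$ is the face of $z$
  omitting the corresponding vertex.

  \ref{T.c} Let $(\beta,x)$ be a face of $Tz$ which retains the
  vertices $\{l-1,l,l+1\}\cap[r+1]$, and let $j$ be the position of
  the vertex $l$ in it. Then $x$ is degenerate at $j$, so $(\beta,x)$
  is cleaved at each $p\leq j$. If $p>j$ then, by~\eqref{index.eq},
  the list $\beta_{\leq p}$ either repeats $k$ or contains
  $\{k-1,k,k+1\}\cap[n]$. In both cases it is thin in $\Delta^k[n]$.

  \ref{T.d} The two faces in question are
  \[
    (Tz)\face_{l+1}=(\alpha',y)\qquad\text{and}\qquad
    (Tz)\face_{l-1}=(\alpha'',y\face_{l-1}\degen_{l-1}),
  \]
  where $\alpha'$ and $\alpha''$ are obtained from $\alpha$ by putting
  $k$ in place of $\alpha(l)$ and of $\alpha(l-1)$ respectively.
  Suppose that $p<l$. Then the first face is cleaved at $p$ because
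  $\alpha'_{\leq p}=\alpha_{\leq p}$, and the second is cleaved at $p$
  by observation~\ref{cleave.obs}.

  Now suppose that $p\geq l$. The second ordinate of each face
  restricts to $y_{\geq p}$ on the vertices $p,\dots,r$, so we may
  assume that $\alpha_{\leq p}$ is thin. Put $m=\alpha(p)>k$. As
  $\alpha'_{\leq p}$ and $\alpha''_{\leq p}$ take values in $[m]$, it
  is enough to show that {\em every\/} $p$-simplex of $V$ with values
  in $[m]$ is thin. If $p\geq m$ then such a simplex is degenerate or
  has image $[m]$, and so is thin. If $p<m$ then $\alpha_{\leq p}$,
  which takes all $m$ values in $[m]\setminus\{k\}$, is non-degenerate
  and omits $k$. Its thinness forces $V=\Delta^k[n]''$ and $p=n-1$,
  and then all $p$-simplices of $V$ are thin.
\end{proof}

\begin{thm}[corner product lemma]\label{corner.thm}
  Let $e\colon U\subseteq V$ be an elementary anodyne extension with
  $k<n$, and let $i\colon X\subseteq Y$ be any inclusion. Then
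  $e\gray_c i$ and $e\laxgray_c i$ are anodyne extensions.
\end{thm}

\begin{proof}
  Write $R\subseteq P$ for $e\anytens_c i$. Say that a simplex of $P$
  is {\em settled\/} in a stratified subset $S$ if it lies in $S$ and,
  should it be thin in $P$, it is thin in $S$. The simplices which are
  not full are already settled in $U\anytens Y\subseteq R$.

  Only finitely many indices occur in each dimension, so we may extend
  $\prec$ to a well-ordering of the full simplices. Starting from $R$
  we run through these in order, taking unions at limit stages. At the
  step for $z$ we shall settle $z$ and $Tz$ by an anodyne extension
  which adds no other non-degenerate simplex. The subset reached at
  the end is then $P$.

  Let $z$ have dimension $r$ and index $l$, and let $S$ be the subset
  built before its step. By lemma~\ref{T.lem}\ref{T.b}, all faces in
  the $l$-th horn of $Tz$ are settled in $S$. By part~\ref{T.c} of
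  that lemma, $Tz$ is $l$-complicial in $P$. So it restricts to a
  stratified map $\Lambda^l[r+1]\to S$. We first arrange for $Tz$ to
  be a thin simplex of $S$.
  \begin{enumerate}[label=\textbf{case (\roman*)},leftmargin=5em,
                    itemsep=0.5ex]
  \item {\em $z$ lies in $R$.} Either $z$ lies in $V\anytens X$, or
    $U$ contains a full simplex and hence contains $\Delta^k[n]$. So
    $z\in\Delta^k[n]\laxgray Z\subseteq R$, with $Z=X$ or $Z=Y$. By
    part~\ref{T.c}, applied to $Z$, the simplex $Tz$ is already thin
    in $R$.
  \item {\em $Tz$ is degenerate}, say at $j$. It is then a degeneracy
    of $(Tz)\face_j=(Tz)\face_{j+1}$, which lies in $S$ because one of
    $j$ and $j+1$ differs from $l$. So again there is nothing to do.
  \item {\em Neither of these holds.} By part~\ref{T.a}, $z$ is
    non-degenerate and is not of the form $Tw$, so no earlier step has
    added it. Hence neither $z$ nor $Tz$ lies in $S$, and we adjoin
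    them by filling (observation~\ref{moves.obs}).
  \end{enumerate}
  Now $Tz$ is $l$-complicial in $S$. If $z$ is not thin in $P$ then
  the step is complete. If it is, then part~\ref{T.d} shows that
  $(Tz)\face_{l\pm1}$ are thin in $P$. These faces are settled, so
  they are thin in $S$, and we complete the step by marking $z$.
\end{proof}

\begin{cor}\label{hom.cor}
  For every $e\in J_c$ and every inclusion $i\colon X\subseteq Y$, the
  corner tensor $e\gray_c i$ is an anodyne extension. Consequently, if
  $A$ is a weak complicial set and $p$ is a complicial fibration then
  $\hom(X,A)$ is a weak complicial set, and $\hom(i,A)$ and
  $\hom(X,p)$ are complicial fibrations.
\end{cor}

\begin{proof}
  The case $k=n$ is the alternating dual of the case $k=0$, since
  $(-)\dual$ preserves cartesian products. The second sentence follows
  by adjunction (recollection~\ref{closure.rec}).
\end{proof}

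\section{Quillen Model Structures on Stratified Sets}\label{model.sec}

\subsection{Homotopy Equivalences}

\begin{defn}
  A {\em simple homotopy\/} $f\to g$ between maps $X\to Y$ is a map
  $X\gray\Delta[1]_t\to Y$ with ends $f$ and $g$, or equivalently a
  thin edge of $\hom(X,Y)$. {\em Homotopy\/} is the equivalence
  relation these generate. It respects composition, so the sets
  $[X,Y]$ of homotopy classes form a category. The maps which become
  invertible there are the {\em homotopy equivalences}.
\end{defn}

\begin{obs}\label{simple.obs}
  Homotopic maps into a weak complicial set $A$ are joined by a simple
  homotopy, in either direction. Indeed, thin edges $f\to g$ and
  $f\to h$ form a horn $\Lambda^0[2]\to\hom(X,A)$. Extending this to
  $\Delta^0[2]$ and then to $\Delta^0[2]''$ gives a thin edge
  $g\to h$, and a reflexive relation with this property is an
  equivalence relation. So for such maps our homotopy relation is that
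  of~\cite[\S6.1]{Verity}.
\end{obs}

\begin{obs}[lifting up to homotopy suffices]\label{lift.obs}
  Let $u\colon U\to A$ and $v\colon V\to B$ form a lifting problem
  from an inclusion $U\subseteq V$ to a complicial fibration
  $p\colon A\to B$. Suppose given a map $f\colon V\to A$, a simple
  homotopy $h\colon f|_U\to u$, and a simple homotopy $pf\to v$
  extending $ph$. Then the problem has a solution. For these data pose
  a lifting problem from the corner tensor of $U\subseteq V$ with
  $\Lambda^0[1]\subseteq\Delta^0[1]=\Delta[1]_t$ to $p$. By
  corollary~\ref{hom.cor} it has a solution
  $V\gray\Delta[1]_t\to A$, which we restrict to the end $1$.
\end{obs}

\begin{lemma}\label{tfib.lem}
  Every trivial fibration is a homotopy equivalence. Conversely, a
  complicial fibration between weak complicial sets which is a
  homotopy equivalence is a trivial fibration.
\end{lemma}

\begin{proof}
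  A trivial fibration $p\colon A\to B$ has a section $s$, and lifting
  against $A\gray\partial\Delta[1]\subseteq A\gray\Delta[1]_t$ gives a
  simple homotopy $sp\to\id_A$.

  For the converse, let $q$ be a homotopy inverse of $p\colon A\to B$.
  Lift a thin edge $pq\to\id_B$ along $\hom(B,p)$ to a thin edge
  $q\to s$. Then $ps=\id_B$, and there is a thin edge
  $h\colon sp\to\id_A$ in $\hom(A,A)$. The edges $sph\colon sp\to sp$
  and $h$ have the same image $ph$ in $\hom(A,B)$. So they form a
  $\Lambda^0[2]$-horn lying over the degenerate simplex
  $(ph)\degen_1$. Fill it over that simplex, using
  corollary~\ref{hom.cor}. The third edge is a simple homotopy
  $d\colon sp\to\id_A$, as in observation~\ref{simple.obs}, and $pd$
  is constant. Any lifting problem $(u,v)$ from an inclusion to $p$ is
  now solved by observation~\ref{lift.obs}, using the map $f=sv$, the
  homotopy $du$ and the constant homotopy on $v$.
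\end{proof}

\subsection{Weak Equivalences}

\begin{defn}[{\cite[\S6.2]{Verity}}]\label{J.defn}
  Let $J$ be a set of inclusions containing $J_c$. A map $w$ is a {\em
  $J$-weak equivalence\/} if $\hom(w,A)$ is a homotopy equivalence for
  every $J$-fibrant $A$. An inclusion with this property is a {\em
  $J$-complicial cofibration}. We call $J$ {\em admissible\/} if each
  of its members is a $J$-weak equivalence; this is the hypothesis of
  Verity's theorem.
\end{defn}

\begin{obs}\label{weq.obs}
  The $J$-weak equivalences inherit the 2-of-3 property and closure
  under retracts from the homotopy equivalences. Moreover $\hom(-,A)$
  carries simple homotopies to simple homotopies, by transposition, so
  every homotopy equivalence is a $J$-weak equivalence.
\end{obs}

\begin{lemma}\label{ccof.lem}
  An inclusion $e$ is a $J$-complicial cofibration if and only if each
  $J$-fibrant object has the RLP with respect to $e\gray_c i$ for all
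  inclusions $i$. The class of $J$-complicial cofibrations is closed
  under pushout, transfinite composition and the operations
  $-\gray_c i$.
\end{lemma}

\begin{proof}
  Let $A$ be $J$-fibrant. By corollary~\ref{hom.cor} and
  lemma~\ref{tfib.lem}, $\hom(e,A)$ is a homotopy equivalence if and
  only if it is a trivial fibration. This transposes to the stated
  criterion. Transposing once more, the criterion asks that $e$ have
  the LLP with respect to all the maps $\hom(i,A)$, which gives the
  first two closure properties. The third follows from
  $(e\gray_c i)\gray_c j\cong e\gray_c(i\gray_c j)$.
\end{proof}

\begin{eg}\label{Jc.eg}
  The set $J_c$ is admissible, by corollary~\ref{hom.cor} and
  lemma~\ref{ccof.lem}. So is the set obtained by adding the
  inclusions $\Delta[r]\subseteq\Delta[r]_t$ for all $r>n$, whose
  fibrant objects are the $n$-trivial weak complicial sets. This is
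  because a corner tensor $\gray_c$ with such an inclusion does
  nothing but make some $r$-simplices thin.
\end{eg}

From now on $J$ is admissible. By lemma~\ref{ccof.lem}, every map in
$\cell(J)$ is then a $J$-complicial cofibration.

\begin{lemma}\label{fib.lem}
  A complicial fibration $p\colon A\to B$ between $J$-fibrant objects
  has the RLP with respect to every $J$-complicial cofibration
  $U\subseteq V$.
\end{lemma}

\begin{proof}
  Given a lifting problem $(u,v)$, apply lemma~\ref{ccof.lem} twice.
  With $A$ and $\emptyset\subseteq\Delta[0]$, it extends $u$ to a map
  $f\colon V\to A$. With $B$ and
  $\partial\Delta[1]\subseteq\Delta[1]_t$, it provides a simple
  homotopy $pf\to v$ which is constant on $U$. Now use
  observation~\ref{lift.obs}.
\end{proof}

\begin{lemma}\label{square.lem}
  Every $J$-weak equivalence $w$ fits into a commutative square
  \[
    \xymatrix@=2em{
      X\ar[r]\ar[d]_{w} & A\ar[d]^{f}\\
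      Y\ar[r] & B}
  \]
  in which the horizontal maps are in $\cell(J)$ and $f$ is a homotopy
  equivalence of $J$-fibrant objects.
\end{lemma}

\begin{proof}
  The small object argument supplies the horizontal maps, and $f$
  exists because $B$ is $J$-fibrant. By 2-of-3, $f$ is a $J$-weak
  equivalence. Since $[Z,C]=[\Delta[0],\hom(Z,C)]$, it induces a
  bijection $[B,C]\to[A,C]$ for each $J$-fibrant $C$. Yoneda's lemma,
  in the category of $J$-fibrant objects and homotopy classes, shows
  that $f$ is invertible there.
\end{proof}

\begin{notation}
  Choose an infinite cardinal $\kappa$ which bounds the number of
  simplices in the codomain of each member of $J$. Call a stratified
  set {\em bounded\/} if it has at most $\kappa$ simplices. Let $K$ be
  a set of representatives for the isomorphism classes of
  $J$-complicial cofibrations with bounded codomain.
\end{notation}

\begin{lemma}[bounded generation]\label{bounded.lem}
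  The class of $J$-complicial cofibrations is $\cell(K)$.
\end{lemma}

\begin{proof}
  It contains $\cell(K)$ by lemma~\ref{ccof.lem}. Conversely, let
  $U\subseteq V$ be a $J$-complicial cofibration. We claim that each
  simplex $v$ of $V$ lies in a bounded regular subset $V_0\subseteq V$
  for which $U\cap V_0\subseteq V_0$ is a $J$-complicial cofibration.

  Take $U\subseteq A$, $V\subseteq B$ and $f\colon A\to B$ as in
  lemma~\ref{square.lem}, and present each of these two inclusions by
  attaching one $J$-cell at a time. Choose a map $g\colon B\to A$ and
  simple homotopies $h\colon gf\to\id_A$ and $h'\colon fg\to\id_B$.
  Let $A_0\subseteq A$ and $B_0\subseteq B$ be the smallest regular
  subsets such that $v\in B_0$ and
  \begin{enumerate}[label=(\arabic*)]
  \item $f$, $g$, $h$ and $h'$ restrict to $A_0$ and $B_0$;
  \item a simplex of $U$ lies in $A_0$ if and only if it lies in
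    $B_0$;
  \item if $A_0$ contains a simplex which is added or first made thin
    by some cell, then it contains all simplices in the image of that
    cell, and likewise for $B_0$.
  \end{enumerate}
  A simplex is added at most once and is first made thin at most once.
  So under these rules each simplex demands the presence of at most
  $\kappa$ others, and it follows that $A_0$ and $B_0$ are bounded.

  Put $V_0=V\cap B_0$, so that $U\cap V_0=U\cap A_0$ by~(2). Intersect
  the cell filtration of $U\subseteq A$ with $A_0$. By~(3) and
  regularity, each step either becomes an identity or still attaches
  the same cell. Hence $U\cap V_0\subseteq A_0$ is in $\cell(J)$, and
  for the same reason so is $V_0\subseteq B_0$. By~(1), $f$ restricts
  to a homotopy equivalence $A_0\to B_0$. The claim follows by 2-of-3.

  Now $U\subseteq U\cup V_0$ is a pushout of a member of $K$. Its
  codomain contains $v$, which is thin there if it is thin in $V$. By
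  2-of-3, $U\cup V_0\subseteq V$ is again a $J$-complicial
  cofibration. So we may repeat the construction along a well-ordering
  of the simplices of $V$. At limit stages we take unions, whose
  inclusions into $V$ are $J$-complicial cofibrations by
  lemma~\ref{ccof.lem} and 2-of-3. This exhibits $U\subseteq V$ as a
  member of $\cell(K)$.
\end{proof}

\subsection{The $J$-Complicial Model Structure}

\begin{thm}[Verity {\cite[\S6.3]{Verity}}]\label{model.thm}
  Let $J$ be an admissible set of inclusions. There is a cofibrantly
  generated Quillen model structure on $\Strat$ in which
  \begin{itemize}
  \item the {\bf weak equivalences} are the $J$-weak equivalences,
  \item the {\bf cofibrations} are the inclusions,
  \item the {\bf fibrant objects} are the $J$-fibrant objects, and
  \item the {\bf fibrations between fibrant objects} are the maps
    between them which lie in $\fib(J)$, or equivalently in
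    $\fib(J_c)$.
  \end{itemize}
  This model structure is monoidal with respect to $\gray$. In
  particular, $J=J_c$ gives a model structure whose fibrant objects
  are exactly the weak complicial sets.
\end{thm}

\begin{proof}
  Take $\fib(K)$ as the class of fibrations. All three classes are
  closed under retracts, and 2-of-3 holds. The cofibrations are
  $\cell(I)$, and by lemma~\ref{bounded.lem} those which are weak
  equivalences are $\cell(K)$. So the lifting and factorisation axioms
  follow from the small object argument, once we know that $\fib(I)$
  consists of the fibrations which are weak equivalences. A map in
  $\fib(I)$ is a fibration, and it is a weak equivalence by
  lemma~\ref{tfib.lem} and observation~\ref{weq.obs}. Conversely, let
  $p$ be a fibration and a weak equivalence, and factor it as $qi$
  with $i\in\cell(I)$ and $q\in\fib(I)$. Then $i$ is a weak
  equivalence, so it has the LLP with respect to $p$. Hence $p$ is a
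  retract of $q$ and lies in $\fib(I)$.

  Admissibility gives $\fib(K)\subseteq\fib(J)\subseteq\fib(J_c)$, and
  lemma~\ref{fib.lem} shows that these classes agree on maps between
  $J$-fibrant objects. As the terminal object is $J$-fibrant, this
  identifies both the fibrant objects and the fibrations between them.
  Monoidality follows from lemma~\ref{ccof.lem}, the unit $\Delta[0]$
  being cofibrant. The last sentence follows from example~\ref{Jc.eg}.
\end{proof}

\subsection{Monoidality for the Lax Gray Tensor}

In this subsection $J=J_c$, and we drop it from our terminology. The
tensor $\laxgray$ does not preserve colimits, so we follow Verity in
comparing it with a smaller stratification which does.

\begin{defn}[the pre-tensor, \cite{Memoir,Verity}]
  The stratified set $X\pretens Y$ has the same simplices as
  $X\laxgray Y$. An $r$-simplex $(x,y)$ is thin in it if it is
  degenerate or is
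  \begin{itemize}
  \item a {\em mediator}: for some $j$, the simplex $x$ is degenerate
    at $j$ and $y$ is degenerate at $j+1$; or
  \item a {\em crushed cylinder}: for some $p\in[r]$ it equals
    $(x'\pi_1,y'\pi_2)$, where $\pi_1(j)=\min(j,p)$ and
    $\pi_2(j)=\max(j-p,0)$, and one of $x'\in X_p$ and
    $y'\in Y_{r-p}$ is thin.
  \end{itemize}
  By observation~\ref{cleave.obs} we have
  $X\pretens Y\subseteq X\laxgray Y$. Each thin simplex above is
  obtained by applying fixed operators to one simplex of $X$ and one
  of $Y$, on which the only possible condition is thinness. So, by
  observation~\ref{colim.obs}, $\pretens$ preserves colimits in each
  variable.
\end{defn}

The next result is from Verity's memoir~\cite{Memoir}. We include a
proof so as to leave nothing outstanding.

\begin{lemma}\label{pretens.lem}
  The inclusion $X\pretens Y\subseteq X\laxgray Y$ is an anodyne
  extension.
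\end{lemma}

\begin{proof}
  Let $z=(x,y)$ be an $r$-simplex which is thin in $X\laxgray Y$ but
  not in $X\pretens Y$. There is some $j<r$ at which neither ordinate
  is degenerate. Otherwise, as $z$ is neither degenerate nor a
  mediator, there would be a $p$ with $y$ degenerate at all $j<p$ and
  $x$ degenerate at all $j$ with $p\leq j<r$. Being cleaved at $p$,
  the simplex $z=(x_{\leq p}\pi_1,y_{\geq p}\pi_2)$ would then be a
  crushed cylinder.

  The simplex $w=(x\degen_j,y\degen_{j+1})$ is $(j+1)$-complicial in
  $X\pretens Y$, since each of its faces retaining the vertices $j$,
  $j+1$ and $j+2$ is a mediator. We have
  \[
    w\face_j=(x,\,y\face_j\degen_j),\qquad w\face_{j+1}=z,\qquad
    w\face_{j+2}=(x\face_{j+1}\degen_j,\,y).
  \]
  The first of these is cleaved at $p\leq j$ by
  observation~\ref{cleave.obs}, and at $p>j$ because $z$ is. Dually,
  the third is also thin in $X\laxgray Y$.

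  Give $(x,y)$ the weight $\sum_a2^{-a}+\sum_b2^{b}$, where $a$ and
  $b$ run over the places at which $x$ and $y$, respectively, are
  degenerate. Passing from $y$ to $y\face_j\degen_j$ creates a
  degeneracy at $j$ and keeps those at $b>j$. Passing from $x$ to
  $x\face_{j+1}\degen_j$ creates one at $j$ and keeps those at $a<j$.
  So $w\face_j$ and $w\face_{j+2}$ both outweigh $z$. Only finitely
  many weights occur in each dimension, so we may mark all such $z$,
  dimension by dimension, in order of decreasing weight.
\end{proof}

\begin{lemma}[right outer extensions]\label{outer.lem}
  An elementary anodyne extension $U\subseteq V$ with $k=n$ is a
  homotopy equivalence.
\end{lemma}

\begin{proof}
  We use a contraction of the kind familiar from Gabriel and
  Zisman~\cite[chapter~IV]{GZ}. Define an order preserving map
  $h\colon[n]\times[1]\to[n]$ by $h(n-1,1)=n$, and $h(j,t)=j$
  otherwise. It is enough to show that $h$ induces simple homotopies
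  on both $U$ and $V$, and that $h(-,1)$ is a stratified map $V\to U$.

  A simplex $\alpha'=h(\alpha,\rho)$ is obtained from $\alpha$ by
  changing some values $n-1$ to $n$. So $h$ preserves the simplicial
  horn $\Lambda^n[n]$, and $h(-,1)$ lands in it. Next, $\alpha$ is
  thin in $\Delta^n[n]$ just when $\degen_{n-1}\circ\alpha$ is
  degenerate, and $\degen_{n-1}\circ\alpha'=\degen_{n-1}\circ\alpha$.
  This settles the horn extension. For the thinness extension it
  remains to note that $\face_{n-1}$ is fixed, while $\face_n$ is sent
  to $\face_n$ or $\face_{n-1}$, and to the latter by $h(-,1)$.
\end{proof}

\begin{thm}[Verity {\cite[\S6.4]{Verity}}]\label{lax.thm}
  If $e$ is a complicial cofibration and $i$ is an inclusion, then
  $e\laxgray_c i$, $i\laxgray_c e$, $e\pretens_c i$ and
  $i\pretens_c e$ are complicial cofibrations.
\end{thm}

\begin{proof}
  We first show that $-\laxgray Y$ preserves weak equivalences. All
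  simplices of positive dimension in $\Delta[1]_t$ are thin, so
  reordering factors gives an isomorphism
  \[
    (X\gray\Delta[1]_t)\laxgray Y\cong(X\laxgray Y)\gray\Delta[1]_t.
  \]
  Hence $-\laxgray Y$ preserves homotopy equivalences. It therefore
  carries each member of $J_c$ to a weak equivalence, by
  theorem~\ref{corner.thm} when $k<n$ and by lemma~\ref{outer.lem}
  when $k=n$.

  By lemma~\ref{pretens.lem}, a map $w\laxgray Y$ is a weak
  equivalence if and only if $w\pretens Y$ is. Since $-\pretens Y$
  preserves inclusions and colimits, lemma~\ref{ccof.lem} shows that
  both functors carry all anodyne extensions to weak equivalences.
  Applying $-\laxgray Y$ to the square of lemma~\ref{square.lem}, we
  conclude that it preserves every weak equivalence. The same holds
  for $Y\laxgray-$ by taking alternating duals, which preserve
  homotopy equivalences and hence, by observation~\ref{dual.obs}, weak
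  equivalences. Lemma~\ref{pretens.lem} transfers both conclusions to
  $\pretens$.

  Now let $\anytens$ be $\laxgray$ or $\pretens$, and write
  $e\colon U\subseteq V$ and $i\colon X\subseteq Y$. The weak
  equivalence $e\anytens Y$ factors as
  \[
    U\anytens Y\subseteq(U\anytens Y)\cup(V\anytens X)
    \subseteq V\anytens Y.
  \]
  The first inclusion is a pushout of the complicial cofibration
  $e\anytens X$. So the second, which is $e\anytens_c i$, is a weak
  equivalence by 2-of-3. The argument for $i\anytens_c e$ is the same.
\end{proof}

\section{Appendix: Background on Lifting Properties}

\begin{notation}
  We abbreviate the left and right lifting properties to LLP and RLP.
  For a set $L$ of maps, $\cell(L)$ is the class of transfinite
  composites of pushouts of members of $L$, and $\fib(L)$ is the class
  of maps with the RLP with respect to $L$. An object is {\em
  $L$-fibrant\/} if its map to the terminal object lies in $\fib(L)$.
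  A class defined by a LLP is closed under pushout, transfinite
  composition and retracts. In particular, maps in $\cell(L)$ have the
  LLP with respect to maps in $\fib(L)$.
\end{notation}

\begin{recall}[the small object argument,
               {\cite[theorem~2.1.14]{Hovey}}]
  Let $L$ be a set of maps in a cocomplete category, and suppose that
  their domains are small. Then every map factors functorially as a
  member of $\cell(L)$ followed by a member of $\fib(L)$. This applies
  to any set of maps in $\Strat$, since $\Strat(X,-)$ preserves
  colimits of chains whose cofinality is uncountable and exceeds the
  number of simplices of $X$.
\end{recall}

\begin{recall}[cartesian closure]\label{closure.rec}
  The functor $-\gray X$ has a right adjoint $\hom(X,-)$. The
  $n$-simplices of $\hom(X,A)$ are the maps $\Delta[n]\gray X\to A$,
  and the thin ones are those which extend to $\Delta[n]_t\gray X$.
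  Let $e$ and $i\colon X\subseteq Y$ be inclusions and let
  $p\colon A\to B$ be any map. Transposition shows that $e\gray_c i$
  has the LLP with respect to $p$ if and only if $e$ has the LLP with
  respect to
  \[
    \hom(Y,A)\longrightarrow\hom(X,A)\times_{\hom(X,B)}\hom(Y,B).
  \]
  The operation $\gray_c$ is associative and symmetric up to
  isomorphism.
\end{recall}

\end{document}
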